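# Rig categories and rig groupoids model all connective commutative ring spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the multiplicative form of Thomason's theorem: K-theory exhibits connective $E_\infty$-ring spectra as a localization of ordinary rig categories. We also prove that groupoids suffice, so every connective $E_\infty$-ring is the group completion of a rig groupoid. Both results hold equivariantly, including the Hill–Hopkins–Ravenel norms, and globally for finite groups. In particular, every connective ultra-commutative global ring spectrum is the global K-theory of a single rig groupoid.

## Introduction

Cnossen, Haugseng, Lenz and Linskens [CHLL1] identify commutative semirings, in the sense of Gepner–Groth–Nikolaus [GGN], with product-preserving functors on the $(2,1)$-category $\mathrm{Bispan}(\mathrm{Fin})$. The grouplike models in spaces are the connective $E_\infty$-rings.

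We call the models in the $(2,1)$-category $\mathrm{Cat}_1$ of ordinary small categories *rig categories*. They are the unbiased form of the symmetric bimonoidal, or bipermutative, categories that are the classical input of multiplicative infinite loop space theory [May, EM]. We determine which ring spectra, and which spaces of ring maps, arise from this input.

### Previous results

*Additive theory.* Thomason [Th2] proved that symmetric monoidal categories model all connective spectra. Mandell [Man] proved the version before group completion. Lenz [Len] proved the equivariant and global versions, building on Schwede's global K-theory [Sch]; see also [CCP]. A preprint of Fuentes-Keuthan [FK] states that groupoids suffice in the additive, non-equivariant case. We do not use that statement.

*Multiplicative theory.* Space-level models are given in [GGN, CHLL1], equivariantly in [CHLL2], and globally in [LLP]. At the level of categories, Elmendorf [Elm], Yau [Yau] and Manco [Mco] showed that one step of Mandell's inverse, from $\Gamma$-categories to permutative categories, preserves multiplicative structure. The remaining steps are not multifunctors [JY, §1], and commutative $\Gamma$-rings do not model all connective $E_\infty$-rings [Law].

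To my knowledge, Theorems A and B below are new even non-equivariantly.

### New results

By a *localization* we mean a functor that exhibits its target as the $\infty$-categorical localization at the maps it inverts, and that is essentially surjective on arrows. Such functors are closed under composition. A functor with a fully faithful left or right adjoint is a localization.

Fix a finite group $G$. Let $\mathcal U$ be either of the following $\infty$-categories.

1. Connective strictly commutative genuine $G$-ring spectra. For $G=1$ these are the connective $E_\infty$-rings.
2. Connective ultra-commutative $G$-global ring spectra. For $G=1$ these are Schwede's connective ultra-commutative ring spectra, with respect to finite groups.

A rig category $R$ with $G$-action has a K-theory $K(R)\in\mathcal U$, defined in §1. Its fixed points for $H\to G$ are the group completion of the classifying space of the category $R^{hH}$.

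**Theorem A.** *The functor $K\colon\{\text{rig categories with }G\text{-action}\}\to\mathcal U$ is a localization. The same holds before group completion. In particular, the classifying space functor $\mathrm{CRig}(\mathrm{Cat}_1)\to\mathrm{CRig}(\mathcal S)$ is a localization.*

In §3 we define a full subcategory of *cellular* rig groupoids, by a condition on the additive structure alone.

**Theorem B.** *The restriction of $K$ to cellular rig groupoids with $G$-action is already a localization onto $\mathcal U$. In particular, every object of $\mathcal U$ is the K-theory of a rig groupoid with $G$-action, and every morphism is realized by a functor between such groupoids.*

Thus $ku$, $MU$ and $\mathit{tmf}$ arise, as $E_\infty$-rings, by group completing a disjoint union of classifying spaces of discrete groups. Group completion is essential here, since a grouplike groupoid has only two homotopy groups.

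The method also strengthens the additive theorems.

**Theorem C.** *K-theory is a localization from all symmetric monoidal groupoids with $G$-action onto connective $G$-global spectra, and onto connective genuine $G$-spectra.*

I do not know whether the localization statement of Theorem B holds for *all* rig groupoids. K-theory here always means group completion in the sense of [GGN, CHLL2]; no comparison with point-set multiplicative machines is made.

### The idea

Ordinary cell attachments destroy the property of being a groupoid. So instead of imposing a relation $a\cong0$, we adjoin a new object $s$ and an isomorphism $a\oplus s\cong s$. More generally, we adjoin a family of "infinite sums" indexed by an aspherical space.

These extensions preserve groupoids and are closed under symmetric powers (§3), so they can be made multiplicatively (§5). An Eilenberg swindle and the Kan–Thurston theorem show that they kill arbitrary homotopy classes (§4). The swindle is a nonlinear version of the Karoubi–Wagoner cone construction [Wag]; compare the realization theorem for stable $\infty$-categories in [RSW]. Theorem A is proved in §6, independently of §§3–5.

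## 1. The K-theory functor

Write $\mathcal S$ for the $\infty$-category of spaces. A *groupoid* is a 1-truncated space. Put $\mathcal C^G=\mathrm{Fun}(BG,\mathcal C)$.

Let $\mathrm{CMon}$ denote commutative monoids in $\mathcal S$, with direct sum $\oplus$ and the tensor product $\otimes$ of [GGN]. We write $E/M$ for a cofibre in $\mathrm{CMon}$, and identify grouplike monoids with connective spectra. Let $\mathrm{CRig}=\mathrm{CAlg}(\mathrm{CMon})$. The free functors are
$$F\colon\mathcal S\to\mathrm{CMon},\qquad \mathrm{Sym}=\bigoplus_k\mathrm{Sym}^k\colon\mathrm{CMon}\to\mathrm{CRig},\qquad P=\mathrm{Sym}\circ F.$$
The functor $F(Y)=\coprod_kY^k_{h\Sigma_k}$ is symmetric monoidal. Hence the unit is $\mathbf 1=F(*)$, we have $\mathrm{Sym}^kF(Y)=F(Y^k_{h\Sigma_k})$, and additively $P(Y)=F(F(Y))$.

Let $\mathbb G\subset\mathcal S^G$ consist of the finite groupoids with $G$-action. For $A\in\mathbb G$ write $Y(A)=\mathrm{Map}_G(A,Y)$. Let $F\mathbb G\subset\mathrm{CMon}^G$ and $P\mathbb G\subset\mathrm{CRig}^G$ be the full subcategories on the objects $F(A)$ and $P(A)$. Consider the $\infty$-categories of product-preserving presheaves [HTT, §5.5.8]
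$$\mathcal X=\mathcal P_\Sigma(\mathbb G),\qquad\mathcal M=\mathcal P_\Sigma(F\mathbb G),\qquad\mathcal T=\mathcal P_\Sigma(P\mathbb G).$$
There are forgetful functors $\mathcal T\to\mathcal M\to\mathcal X$, with left adjoints $\mathrm{Sym}^\sharp$ and $F^\sharp$. The tensor product of $F\mathbb G$ extends to a tensor product $\boxtimes$ on $\mathcal M$ that preserves colimits in each variable.

We write $N$ for each of the restricted Yoneda functors from $\mathcal S^G$, $\mathrm{CMon}^G$ and $\mathrm{CRig}^G$. Thus $(NY)(A)=Y(A)$. We use the following facts freely.

* Sifted colimits in $\mathcal X,\mathcal M,\mathcal T$ are computed pointwise. All colimits in $\mathcal M$ are computed pointwise in $\mathrm{CMon}$. All colimits in $\mathcal X$ are computed pointwise on those $A$ for which $A_{hG}$ is connected.
* $N$ preserves filtered colimits of groupoids, because $A_{hG}$ has a cell structure with finite skeleta.
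* $N$ is fully faithful. Its left adjoint is evaluation at the free orbit, since these two functors preserve sifted colimits and agree on representables.

**Lemma 1.1.** *For $G$-spaces $Y,Y'$, the canonical maps*
$$F^\sharp NY\to NF(Y),\qquad \mathrm{Sym}^\sharp NF(Y)\to NP(Y),\qquad NF(Y)\boxtimes NF(Y')\to NF(Y\times Y')$$
*are equivalences. The functor $Y\mapsto NP(Y)$ preserves coproducts. A coproduct $T\sqcup T'$ in $\mathcal T$ has underlying object $T\boxtimes T'$.*

*Proof.* A $G$-map $A\to F(Y)$ is a finite $G$-covering $\tilde A\to A$ together with a $G$-map $\tilde A\to Y$. So
$$F(Y)(A)=\operatorname*{colim}_{\tilde A\to A}Y(\tilde A),\tag{1}$$
where the colimit is over the groupoid of coverings. Consequently, if $N$ takes a sifted cocone $Y_i\to Y$ to a colimit, it also takes $F(Y_i)\to F(Y)$ and $P(Y_i)\to P(Y)$ to colimits.

Apply this to the tautological cocone indexed by the sifted category $\mathbb G_{/Y}$, and to the product of two such cocones. This reduces the three equivalences to the case $Y,Y'\in\mathbb G$, where they hold by definition.

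The second assertion follows because $N\colon\mathcal S^G\to\mathcal X$ preserves coproducts. For the last, both sides preserve sifted colimits, and on representables we apply the third equivalence to $P(A)=F(F(A))$. ∎

Let $\mathcal B$ be the $\infty$-category of bispans $A\leftarrow E\to C\to B$ of $G$-spaces in which $E\to C$ and $C\to B$ are finite coverings [EH; CHLL1, §2.2]. Disjoint unions are products in $\mathcal B$. It has full subcategories $\mathrm{Bispan}(\mathrm{Fin}_G)\subset\mathrm{Bispan}(\mathbb G)$. Between finite groupoids, finite coverings are the same as faithful functors.

**Lemma 1.2.** *We have $P\mathbb G\simeq\mathrm{Bispan}(\mathbb G)^{\mathrm{op}}$, and hence $\mathcal T\simeq\mathrm{Fun}^\times(\mathrm{Bispan}(\mathbb G),\mathcal S)$.*

*Proof.* By [CHLL1, Theorem A], the formula $\Phi(A)=(S\mapsto\mathrm{Map}_{\mathcal B}(A,G\times S))$ defines a functor $\Phi\colon\mathcal B^{\mathrm{op}}\to\mathrm{CRig}^G$. The underlying $G$-space of $\Phi(A)$ is $F(F(A))$. Restrictions give a natural $G$-map $A\to\Phi(A)$, and hence a map $P(A)\to\Phi(A)$.

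To check that this is an equivalence we may take $G=1$, because a $G$-bispan into $G\times S$ is the same as a plain bispan into $S$. Both sides preserve sifted colimits in $A$. For a finite set $A$ the claim is the Yoneda lemma.

Finally, the map
$$\mathrm{Map}_{\mathcal B}(A,B)\to\mathrm{Map}(\Phi B,\Phi A)=\mathrm{Map}_G(B,\Phi A)$$
is an equivalence for $B=G$. Both sides turn colimits of $G$-spaces $B$ into limits, the left side by descent for finite coverings. So $\Phi$ is fully faithful. ∎

The same proof with spans identifies $\mathcal M$ with space-valued $G$-global Mackey functors. Let $\mathcal M^{\mathrm{gp}}$ and $\mathcal T^{\mathrm{gp}}$ be the full subcategories of objects whose values are grouplike under addition. We use the following known result.

**Theorem 1.3** ([CHLL2]; [LLP, §8, Theorems 8.17 and 8.20]). *The $\infty$-category $\mathcal T^{\mathrm{gp}}$ is equivalent to connective ultra-commutative $G$-global ring spectra. This is compatible with the equivalence between $\mathcal M^{\mathrm{gp}}$ and connective $G$-global spectra. Likewise, grouplike product-preserving functors on $\mathrm{Bispan}(\mathrm{Fin}_G)$ and on $\mathrm{Span}(\mathrm{Fin}_G)$ are, respectively, connective strictly commutative $G$-ring spectra and connective $G$-spectra.*

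In particular, the initial object $\mathbb S$ of $\mathcal T^{\mathrm{gp}}$ has the Mackey functor of the sphere as its underlying object. This is the pointwise group completion of $N\mathbf 1$.

**Lemma 1.4.** *The inclusion $\mathcal T^{\mathrm{gp}}\subset\mathcal T$ has a left adjoint, given pointwise by group completion. Restriction to $\mathrm{Bispan}(\mathrm{Fin}_G)$ is a localization, both on all product-preserving functors and on the grouplike ones.*

*Proof.* The underlying object of $T\sqcup\mathbb S$ is $T\boxtimes(N\mathbf 1)^{\mathrm{gp}}=T^{\mathrm{gp}}$. Since $\mathbb S$ is initial in $\mathcal T^{\mathrm{gp}}$, the map $T\to T\sqcup\mathbb S$ has the required universal property.

Restriction along the full inclusion $i$ of bispan categories has a fully faithful left adjoint $i_!$, the extension of $i$ to $\mathcal P_\Sigma$. On grouplike objects the left adjoint is $T\mapsto(i_!T)^{\mathrm{gp}}$. Its unit is an equivalence because group completion is pointwise. ∎

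The same holds for Mackey functors. So it suffices to prove Theorems A–C with targets $\mathcal T$, $\mathcal T^{\mathrm{gp}}$ and $\mathcal M^{\mathrm{gp}}$ respectively.

For a rig category $R$ with $G$-action, define
$$NR=\operatorname*{colim}_{[m]\in\Delta^{\mathrm{op}}}N\big(\mathrm{Fun}([m],R)^\simeq\big)\in\mathcal T,\qquad K(R)=(NR)^{\mathrm{gp}}.$$
Then $(NR)(A)=|\mathrm{Fun}^G(A,R)|$. For groupoids this agrees with the earlier $N$. For a symmetric monoidal $G$-groupoid $M$ we likewise put $K(M)=(NM)^{\mathrm{gp}}\in\mathcal M^{\mathrm{gp}}$.

## 2. A localization criterion

The following is a variant of the approximation theorems of Waldhausen and Cisinski [Cis, §7.6]. It does not require factorizations of maps in the source.

**Proposition 2.1.** *Let $\Phi\colon\mathcal A\to\mathcal C$ be a functor, and suppose $\mathcal A$ has an initial object that $\Phi$ preserves. Suppose $\mathcal A$ has a wide subcategory of "cofibrations" such that:*

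1. *Cobase changes of cofibrations exist and are cofibrations, and $\Phi$ preserves these pushouts.*
2. *Every map $\Phi(a)\to c$ factors as $\Phi(a)\to\Phi(a')\simeq c$ for some cofibration $a\to a'$.*

*Then $\Phi$ is a localization.*

*Proof.* Let $W$ be the class of maps inverted by $\Phi$. By [MG, Theorem 3.8], $\mathcal A[W^{-1}]$ is the $\infty$-category associated with the simplicial space $[n]\mapsto|\mathrm{Fun}([n],\mathcal A)^W|$, where the superscript restricts to pointwise $W$-maps. So it suffices to show that the $\infty$-category $\mathcal L_\sigma$ of lifts of any $\sigma\colon[n]\to\mathcal C$ is weakly contractible. The case $n=1$ then also gives surjectivity on arrows.

By subdivision, it suffices to connect each diagram $D\colon J\to\mathcal L_\sigma$ to a constant diagram by natural transformations. Here $J$ is a finite poset, possibly empty. View $D$ as a diagram in $\mathcal A$ on $I=J\times[n]$.

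Call a diagram $D'$ on a finite poset *cofibrant* if all maps $\operatorname{colim}_{j<i}D'(j)\to D'(i)$ are cofibrations. The colimit of a cofibrant diagram is an iterated pushout along cofibrations, so it exists and is preserved by $\Phi$.

We construct pointwise $W$-maps $D\to D^+\leftarrow D'$ with $D'$ cofibrant. Start with $D^+=D$. Suppose that $D'$ and its map to $D^+$ are defined on a downward closed subset of $I$, and let $i$ be minimal outside it. Put $l=\operatorname{colim}_{j<i}D'(j)$ and $s=D^+(i)$.

By (2), choose a cofibration $l\to d$ with $\Phi d\simeq\Phi s$ under $\Phi l$. Apply (2) again to the resulting map $\Phi(s\sqcup_ld)\to\Phi s$, obtaining a cofibration $s\sqcup_ld\to s'$. Then $s\to s'$ is a cofibration in $W$, and $d\to s'$ is in $W$. Set $D'(i)=d$, and replace $D^+(j)$ by $D^+(j)\sqcup_ss'$ for all $j\geq i$. By (1) this changes $D^+$ by a pointwise $W$-map, which completes the induction.

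Now $b=\operatorname{colim}_JD'$ exists in $\mathrm{Fun}([n],\mathcal A)$: its value at $k$ is the colimit over $J\times[k]$. It is preserved by $\Phi$, so there is a canonical map $\Phi b\to\sigma$. Apply (2) successively at $0,\dots,n$, each time pushing out the later terms. This gives a map $b\to a$ with $\Phi a\simeq\sigma$ under $\Phi b$. Thus $D\to D^+\leftarrow D'\to\mathrm{const}\,a$ is a zigzag of diagrams in $\mathcal L_\sigma$. ∎

## 3. Elementary extensions

Give $\mathcal D=\mathrm{Fun}([1],\mathrm{CMon})$ the pushout product $\square$, whose unit is $e=(0\to\mathbf 1)$. The slice $\mathcal D_{/e}$ is again symmetric monoidal.

A *family* on a groupoid $X$ is a functor $c\colon X\to\mathcal D_{/e}$, written $c_x=(M_x\to E_x)$. It is *split* if it has a natural section $e\to c$ for which each map $M_x\oplus\mathbf 1\to E_x$ is an equivalence. It is *ind-split* if it lies in the smallest full subcategory of $\mathrm{Fun}(X,\mathcal D_{/e})$ that contains the split families and is closed under filtered colimits.

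Transition maps need not preserve the sections. They may translate the generator of $\mathbf 1$ by an element of $M_x$.

**Definition.** Let $Y$ be a $G$-groupoid.

* A *flat family on $Y$* is a family $c$ on $Y_{hG}$ whose restriction to $B_{hG}$ is ind-split for every $G$-map $B\to Y$ with $B\in\mathbb G$. Put $\mathrm{tot}(c)=\operatorname{colim}_{y\in Y}c_y\in\mathcal D^G$.
* An *elementary extension* is a cobase change, in $\mathrm{CMon}^G$, of $\mathrm{tot}(c)$ for a flat family $c$.
* A *cellular map* is a transfinite composite of elementary extensions. An object $M$ is *cellular* if $0\to M$ is. A rig is *cellular* if its additive monoid is.

For a flat family, the map $c_y\to e$ identifies the cofibre of $c_y$ with $\mathbf 1$. So an associated elementary extension has cofibre $F(Y)$. The constant family $e$ shows that $0\to F(Y)$ is elementary.

**Lemma 3.1.** *Elementary extensions are closed under direct sums, under pushout products, and under $f\mapsto(f^{\square k})_{h\Sigma_k}$.*

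*Proof.* These operations preserve pushout squares, viewed as morphisms of $\mathcal D^G$. So it suffices to treat maps of the form $\mathrm{tot}(c)$. Direct sums correspond to disjoint unions of flat families.

Since $\square$ preserves colimits in each variable, the other two operations correspond to the families
$$(y,y')\mapsto c_y\mathbin\square c'_{y'}\ \text{ on }Y\times Y',\qquad(y_1,\dots,y_k)\mapsto c_{y_1}\mathbin\square\cdots\mathbin\square c_{y_k}\ \text{ on }Y^k_{h\Sigma_k}.$$
Both constructions commute with restriction and with filtered colimits.

Both also preserve split families. The product of the sections is a section. The splitting condition can be checked pointwise, where a split arrow is the sum of $e$ and an equivalence. The pushout product of an equivalence with any arrow is an equivalence, so the condition holds. Hence both constructions preserve ind-split families.

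Let $A\in\mathbb G$. A map $A\to Y\times Y'$ factors through $A\times A$. A map $A\to Y^k_{h\Sigma_k}$ factors through $B^k_{h\Sigma_k}$, where $B\in\mathbb G$ is the associated $k$-fold covering of $A$ with its map to $Y$. So the new families are flat. ∎

**Lemma 3.2.** *Let $S\to E$ be an elementary extension associated with a flat family on $Y$, and suppose $S$ is a groupoid. Then $E$ is a groupoid, and $NS\to NE\to NF(Y)$ is a cofibre sequence in $\mathcal M$.*

*Proof.* For a space $L$ with $S$-action, let
$$F_S(L)=\coprod_k(L^{\otimes_Sk})_{h\Sigma_k}$$
be the free commutative monoid under $S$ on $L$. Here $\otimes_S$ is the relative tensor product of $S$-spaces.

Let $S\to E'_y$ be the cobase change of $c_y$ along $M_y\to S$. Let $L_y$ be the fibre of $E'_y\to\mathbf 1$ over the generator. Then $F_S(L_y)\to E'_y$ is an equivalence. Indeed, this holds when $c_y$ is split, for any map $M_y\to S$, and the assertion is stable under filtered colimits.

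For a $G$-map $Z\to Y$, let $E_Z$ be the colimit under $S$ of the $E'_z$ for $z\in Z$. Then $E_Y=E$, and
$$E_Z=F_S\big(\operatorname*{colim}_ZL_z\big)=\coprod_k\ \operatorname*{colim}_{(z_1,\dots,z_k)\in Z^k_{h\Sigma_k}}L_{z_1}\otimes_S\cdots\otimes_SL_{z_k}.$$
Comparing fibres gives $E_Z\simeq E\times_{F(Y)}F(Z)$.

Now fix a $G$-map $a\colon A\to F(Y)$ with $A\in\mathbb G$. By (1) it factors through $F(B)$ for some $B\to Y$ with $B\in\mathbb G$. If the family is split on $B$, then $E_B\simeq S\times F(B)$ as a $G$-equivariant $S$-space over $F(B)$. In general $E_B$ is an iterated filtered colimit of such objects. Therefore $A\times_{F(Y)}E$ is an iterated filtered colimit of copies of $S\times A$, as a $G$-equivariant $S$-space over $A$.

Taking $A=G$ shows that the fibres of $E\to F(Y)$ are groupoids. Since $F(Y)$ is a groupoid, so is $E$.

For general $A$, taking equivariant sections over $A$ commutes with these filtered colimits of groupoids. So the fibre of $E(A)\to F(Y)(A)$ over $a$ is an iterated filtered colimit of free $S(A)$-spaces of rank one. Its homotopy quotient by $S(A)$ is therefore contractible. Thus $E(A)/S(A)\simeq F(Y)(A)$. ∎

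**Corollary 3.3.** *Let $S\to E$ be cellular, with $S$ a groupoid. Then $E$ and $E/S$ are groupoids, and $K(S)\to K(E)\to K(E/S)$ is a cofibre sequence. Consequently $K$ preserves the pushout of $S\to E$ along any map from $S$ to a symmetric monoidal $G$-groupoid.*

*Proof.* Induct along a filtration $(E_\alpha)$ by elementary extensions. The maps $E_\alpha\to E_{\alpha+1}$ and $E_\alpha/S\to E_{\alpha+1}/S$ are both elementary, with the same cofibre. Use Lemma 3.2 and the five lemma at successor ordinals, and filtered colimits at limit ordinals. The last statement follows by comparing cofibres. ∎

In particular, cellular objects are groupoids.

**Lemma 3.4.** *Let $X$ be cellular.*

1. *If $g$ is elementary, then $X\otimes g$ is cellular.*
2. *If $Z$ is free on a $G$-groupoid, then $(NX\boxtimes NZ)^{\mathrm{gp}}\to K(X\otimes Z)$ is an equivalence.*

*Proof.* Filter $X$ by elementary extensions $f_\alpha\colon X_\alpha\to X_{\alpha+1}$ with cofibres $F(Y_\alpha)$. Then $X\otimes g$ is a transfinite composite of cobase changes of the maps $f_\alpha\mathbin\square g$. This gives (1), by Lemma 3.1.

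The map $f_\alpha\otimes Z=f_\alpha\mathbin\square(0\to Z)$ is elementary. By Lemma 3.2, both sides of (2) therefore take $X_\alpha\to X_{\alpha+1}\to F(Y_\alpha)$ to a cofibre sequence. They agree on $F(Y_\alpha)$ by Lemma 1.1, and they preserve the colimits at limit ordinals. So (2) follows by induction. ∎

## 4. Killing homotopy groups

**Lemma 4.1.** *For any $Z\in\mathrm{CMon}$, the canonical map $\Sigma^\infty_+Z\to Z^{\mathrm{gp}}$ is surjective on homotopy groups.*

*Proof.* Let $\epsilon\colon\Sigma^\infty_+Z^{\mathrm{gp}}\to Z^{\mathrm{gp}}$ be the counit, and let $a\colon\Sigma^\infty_+Z^{\mathrm{gp}}\to\Sigma^\infty_+*$ be the augmentation. Any $c\in\pi_nZ^{\mathrm{gp}}$ equals $\epsilon(u)$ for some $u$ with $a(u)=0$: take the stable class of a pointed map $S^n\to Z^{\mathrm{gp}}$ representing $c$.

By its universal property, $\Sigma^\infty_+Z^{\mathrm{gp}}$ is the localization of the commutative ring spectrum $\Sigma^\infty_+Z$ at the elements $[z]$, for $z\in\pi_0Z$. So some product $[z]u$ lifts to $\pi_n\Sigma^\infty_+Z$. Finally, $\epsilon([z]u)=\epsilon(u)+a(u)z=c$. ∎

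For $M\in\mathrm{CMon}$, define the *$M$-lines* to be the smallest full subcategory of $M$-spaces that contains $M$ and is closed under sequential colimits. Lines are $\omega_1$-compact, so this subcategory is essentially small. It is closed under $\otimes_M$, and $L\otimes_M*\simeq*$ for every line $L$.

Call a groupoid *torsion-free* if its automorphism groups are.

**Lemma 4.2.** *Let $M\to T$ be a map in $\mathrm{CMon}$ with $T$ grouplike. There are a torsion-free groupoid $Y$, a $Y$-diagram of $M$-lines $L_y$, and an extension of $M\to T$ to*
$$M'=F_M\big(\operatorname*{colim}_YL_y\big),$$
*such that $T/M^{\mathrm{gp}}\to T/M'^{\,\mathrm{gp}}$ is zero on homotopy groups.*

*Proof.* Let $Z$ be the space of pairs $(L,\psi)$, where $L$ is a line and $\psi\colon L\to T$ is an $M$-map. The $\infty$-category of $M$-spaces over $T$ is presentably symmetric monoidal, and $Z$ is the core of a symmetric monoidal full subcategory. Hence
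$$D=\operatorname*{colim}_{(L,\psi)\in Z}L$$
is a commutative algebra in it. In other words, we have maps of commutative monoids $M\to D\to T$. The underlying space of $D/M$ is $\operatorname{colim}_Z*=Z$.

*Claim: $D^{\mathrm{gp}}\to T$ is an equivalence.*

Let $Q$ be the result of the same construction with $T=0$. It is the space of pointed lines $(L,x)$, with addition given by $\otimes_M$.

Every endomorphism of the $T$-space $T$ is invertible. So $L\otimes_MT$ is free of rank one over $T$ for every line $L$, and any of its points is a generator. Thus evaluation at any $x\in L$ is an equivalence $\mathrm{Map}_M(L,T)\to T$. It follows that the monoid map $D\to Q\times T$ is an equivalence. We must show that $Q^{\mathrm{gp}}=0$.

Define a map of spaces $\sigma\colon Q\to Q$ by
$$\sigma(L,x)=\operatorname{colim}\big(M\to L\to L^{\otimes_M2}\to\cdots\big),$$
where each map inserts $x$ as the last factor. Shifting the sequence gives a homotopy $\mathrm{id}+\sigma\simeq\sigma$. So the canonical map $\iota\colon Q\to Q^{\mathrm{gp}}$ satisfies $\iota+\iota\sigma\simeq\iota\sigma$, and is therefore null as a map of spaces. Lemma 4.1 now gives $Q^{\mathrm{gp}}=0$, proving the claim.

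We use the finite form of the Kan–Thurston theorem [KT; BDH; Mau]: every finite connected complex receives an integral homology equivalence from a finite aspherical complex. The fundamental group of a finite aspherical complex is torsion-free. Apply this to representatives of all homotopy classes of maps from finite connected complexes to $Z$, and take the disjoint union. We obtain a torsion-free groupoid $Y$ and a map $Y\to Z$ for which $\Sigma^\infty_+Y\to\Sigma^\infty_+Z$ is surjective on homotopy groups.

The map $Y\to Z$ supplies the lines $L_y$ and a map $M'\to D\to T$ under $M$. By the claim, the induced map on cofibres is
$$M'^{\,\mathrm{gp}}/M^{\mathrm{gp}}=\Sigma^\infty_+Y\to\Sigma^\infty_+Z\to(D/M)^{\mathrm{gp}}=T/M^{\mathrm{gp}}.$$
It is surjective on homotopy groups by Lemma 4.1. Its cofibre is $T/M'^{\,\mathrm{gp}}$, which proves the lemma. ∎

**Proposition 4.3.** *Let $S$ be a symmetric monoidal $G$-groupoid and let $K(S)\to T$ be a map in $\mathcal M^{\mathrm{gp}}$. There are an elementary extension $S\to E$ and a factorization $K(S)\to K(E)\to T$ such that $T/K(S)\to T/K(E)$ is zero on homotopy groups at every $B\in\mathbb G$.*

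*Proof.* Let $B$ run through representatives of the objects of $\mathbb G$. Apply Lemma 4.2 to $S(B)\to T(B)$. This gives a torsion-free groupoid $Y_B$ and a map $f_B\colon S(B)\to M'_B$ over $T(B)$.

With trivial $G$-actions, $f_B$ is elementary. Indeed, it is a cobase change of $\mathrm{tot}(c)$, where $c_y=(S(B)\to F_{S(B)}L_y)$ is augmented by $L_y\to*$. Each $c_y$ is ind-split, by the definition of lines. Every map from a finite groupoid to $Y_B$ factors through a finite set, so $c$ is flat.

Let $S\to E$ be the cobase change of $\bigoplus_Bf_B\otimes F(B)$ along the evaluation map $\bigoplus_BS(B)\otimes F(B)\to S$. It is elementary by Lemma 3.1, with cofibre $F(\coprod_BY_B\times B)$.

Let $\lambda_B\colon\mathrm{CMon}\to\mathcal M$ be left adjoint to evaluation at $B$. Let $NS\to E^\sharp$ be the analogous cobase change of $\bigoplus_B\lambda_B(f_B)$ in $\mathcal M$. By adjunction there are maps
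$$NE\leftarrow E^\sharp\to T$$
under $NS$. By Lemmas 3.2 and 1.1, the left map induces on cofibres the result of applying $F^\sharp$ to
$$\coprod_B\operatorname*{colim}_{Y_B}NB\to N\Big(\coprod_BY_B\times B\Big).$$
This is an equivalence, because torsion-freeness gives $\mathrm{Map}(A_{hG},Y_B)\simeq Y_B$ whenever $A\in\mathbb G$ and $A_{hG}$ is connected. Thus $(E^\sharp)^{\mathrm{gp}}\simeq K(E)$, and we obtain the map $K(E)\to T$.

At $B$, the map $T/K(S)\to T/K(E)$ factors through $T(B)/(M'_B)^{\mathrm{gp}}$. So it is zero on homotopy groups. ∎

**Proof of Theorem C.** Apply Proposition 2.1 to the functor $K$ from symmetric monoidal $G$-groupoids to $\mathcal M^{\mathrm{gp}}$, with the cellular maps as cofibrations. Condition (1) is Corollary 3.3.

For condition (2), iterate Proposition 4.3 to obtain $S=S_0\to S_1\to\cdots$, with colimit $S_\infty$. Then $T/K(S_\infty)=\operatorname{colim}_nT/K(S_n)=0$. ∎

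## 5. Multiplicative extensions

For $R\in\mathrm{CRig}^G$ and an additive map $f\colon R\to E$, put
$$R\langle E\rangle=R\otimes_{\mathrm{Sym}R}\mathrm{Sym}E.$$
Rig maps $R\langle E\rangle\to R'$ under $R$ are the same as additive maps $E\to R'$ under $R$. For $T\in\mathcal T$ and a map $T\to M$ in $\mathcal M$, define $T\langle M\rangle\in\mathcal T$ in the same way, using $\mathrm{Sym}^\sharp$.

**Proposition 5.1.** *Let $R$ be a cellular rig and let $f\colon R\to E$ be elementary.*

1. *The map $R\to R\langle E\rangle$ is cellular. In particular, $R\langle E\rangle$ is a cellular rig groupoid.*
2. *The map $NR\langle NE\rangle\to N(R\langle E\rangle)$ is an equivalence after group completion.*

*Proof.* (1) Let $u\colon R\to V$ be the cobase change of $R\otimes f$ along the multiplication $R\otimes R\to R$, formed in $R$-modules in $\mathrm{CMon}^G$. Then $R\langle E\rangle$ is the free commutative $R$-algebra on the $E_0$-algebra $V$. By [HA, §3.1.3],
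$$R\langle E\rangle=\operatorname*{colim}_{S}V^{\otimes_RS},$$
where $S$ runs over finite sets and injections.

Let $\Phi_k=\Phi_k(R,E)$ be the colimit over $|S|\le k$. Then $\Phi_0=R$, and $\Phi_{k-1}\to\Phi_k$ is a cobase change of the $\Sigma_k$-orbits of the $k$-fold pushout product of $u$ over $R$. It is therefore a cobase change of
$$R\otimes(f^{\square k})_{h\Sigma_k}.$$
This map is cellular by Lemmas 3.1 and 3.4(1), which proves (1).

Put $C=E/R$. Corollary 3.3 gives cofibre sequences, natural in $(R,E)$,
$$K(\Phi_{k-1})\to K(\Phi_k)\to K(R\otimes\mathrm{Sym}^kC).\tag{2}$$

(2) Call a pair *free* if it has the form $(P(A),\,P(A)\oplus F(B))$ with $A,B\in\mathbb G$. Such a pair corepresents the functor $(R,E)\mapsto R(A)\times E(B)$, and it satisfies the hypotheses of the proposition.

Let $j\mapsto(R_j,E_j)$ be the diagram of all free pairs mapping to $(R,E)$. Its index category has finite coproducts, so it is sifted. The co-Yoneda lemma gives
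$$\operatorname*{colim}_jNR_j=NR,\qquad\operatorname*{colim}_jNE_j=NE.$$
The construction $T\langle M\rangle$ preserves sifted colimits. For a free pair, both sides of the map in the statement are $NP(A\sqcup B)$. So we must show that
$$\operatorname*{colim}_jK(R_j\langle E_j\rangle)\to K(R\langle E\rangle)$$
is an equivalence. Put $C_j=E_j/R_j$. By the sequences (2), it suffices to show for each $k$ that
$$\operatorname*{colim}_jK(R_j\otimes\mathrm{Sym}^kC_j)\to K(R\otimes\mathrm{Sym}^kC)\tag{3}$$
is an equivalence.

Lemma 3.2 gives $\operatorname{colim}_jNC_j=NC$. The monoids $C_j$ and $C$ are free on $G$-groupoids. Applying $\mathrm{Sym}^\sharp$ and Lemma 1.1, we get $\operatorname{colim}_jN\mathrm{Sym}\,C_j=N\mathrm{Sym}\,C$. Since $\mathrm{Sym}^k$ is a natural additive retract of $\mathrm{Sym}$, also
$$\operatorname*{colim}_jN\mathrm{Sym}^kC_j=N\mathrm{Sym}^kC.$$
These symmetric powers are again free on $G$-groupoids. By Lemma 3.4(2), the map (3) is therefore the group completion of
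$$\operatorname*{colim}_j\big(NR_j\boxtimes N\mathrm{Sym}^kC_j\big)\to NR\boxtimes N\mathrm{Sym}^kC.$$
This is an equivalence because the colimit is sifted. ∎

**Proof of Theorem B.** Apply Proposition 2.1 to the functor $K$ from cellular rigs to $\mathcal T^{\mathrm{gp}}$. Take as cofibrations the transfinite composites of maps $R\to R\langle E\rangle$ with $R\to E$ elementary. The initial rig $\mathbf 1$ is cellular, and $K(\mathbf 1)=\mathbb S$.

Proposition 5.1(2) gives the following universal property.

> $(*)$ For $T\in\mathcal T^{\mathrm{gp}}$ under $K(R)$, maps $K(R\langle E\rangle)\to T$ in $\mathcal T^{\mathrm{gp}}$ under $K(R)$ are the same as maps $K(E)\to T$ in $\mathcal M^{\mathrm{gp}}$ under $K(R)$.

Let $R\to S$ be a map of cellular rigs. Then $S\otimes_RR\langle E\rangle=S\langle E'\rangle$, where $S\to E'$ is the cobase change of $R\to E$. By Corollary 3.3, $K(E')$ is the pushout of $K(S)\leftarrow K(R)\to K(E)$ in $\mathcal M^{\mathrm{gp}}$. By $(*)$, the functor $K$ therefore preserves the pushout of rigs. Passing to transfinite composites gives condition (1).

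For condition (2), let $K(R_0)\to T$ be given. Having constructed $K(R_n)\to T$, choose $R_n\to E_n$ and $K(E_n)\to T$ by Proposition 4.3. Put $R_{n+1}=R_n\langle E_n\rangle$, and use $(*)$ to obtain $K(R_{n+1})\to T$.

The map of additive cofibres $T/K(R_n)\to T/K(R_{n+1})$ factors through $T/K(E_n)$, so it is zero on all homotopy groups. Hence $K(\operatorname{colim}_nR_n)\to T$ is an equivalence. ∎

## 6. Rig categories

Write $\mathcal R=\mathrm{CRig}(\mathrm{Cat}_1)^G$ and $s\mathcal R=\mathrm{Fun}(\Delta^{\mathrm{op}},\mathcal R)$. For $X\in s\mathcal R$, put $\|X\|=\operatorname{colim}_nNX_n\in\mathcal T$. A *weak equivalence* in $\mathcal R$ or $s\mathcal R$ is a map inverted by $N$ or by $\|-\|$ respectively.

Let $\Lambda$ be the category of finite posets having a greatest element, with all monotone maps. Put $I=\Lambda^{\mathrm{op}}$. We need three facts.

**(a)** The category $I$ has finite coproducts. The inclusion $\Delta^{\mathrm{op}}\to I$ is cofinal, because every poset in $\Lambda$ has contractible nerve.

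**(b)** For a finite groupoid $A$, the diagonal $I\to\mathrm{Fun}(A,I)$ is a right adjoint, and hence cofinal. Indeed, $\Lambda$ is closed under finite products and under fixed points of group actions.

**(c)** For any $Z\colon I\to\mathcal S$ and any $n$, the map $\operatorname{colim}_mZ([m])\to\operatorname{colim}_mZ([n]\times[m])$ is an equivalence. Indeed, a monotone map $Q\times[1]\to Q'$ induces a simplicial homotopy between the two maps $Z(Q'\times[\bullet])\to Z(Q\times[\bullet])$, and $[n]$ is contractible by such a map.

Extend each $X\in s\mathcal R$ to $I$ by $X(Q)=\lim_{[n]\to Q}X_n$. The next construction is a multiplicative version of Thomason's homotopy colimit [Th1]; compare [BDRR, Man].

**Proposition 6.1.** *There is a functor $H\colon s\mathcal R\to\mathcal R$ with the following properties.*

1. *For each $A\in\mathbb G$ there is an equivalence of spaces $(NHX)(A)\simeq\|X\|(A)$, natural in $X$.*
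2. *There is a natural weak equivalence $H(\mathrm{const}\,R)\to R$.*

*Proof.* The constructions are functorial, so we omit the $G$-action while making them. We use two known descriptions.

* A commutative semiring is the same as a product-preserving lax symmetric monoidal functor on $\mathrm{Span}(\mathrm{Fin})$ [CHLL1, §3.3]. Here $\mathrm{Span}(\mathrm{Fin})$ is the opposite of the $\infty$-category of finitely generated free commutative monoids. A semiring $R$ in spaces corresponds to $\mathrm{Map}(-,R)$.
* Lax symmetric monoidal functors to $\mathrm{Cat}_\infty$ correspond to symmetric monoidal functors that are cocartesian fibrations and whose cocartesian edges are closed under $\otimes$ [Ram].

*Construction of $H$.* Let $\mathcal W\subset\mathrm{Fun}(I,\mathrm{CMon})$ be the full subcategory of finite sums $\bigoplus_{s\in S}F(\Lambda(-,Q_s))$. It contains the unit and is closed under the pointwise tensor product. Since $I$ is sifted, $\operatorname{colim}_I$ gives a symmetric monoidal functor $q\colon\mathcal W^{\mathrm{op}}\to\mathrm{Span}(\mathrm{Fin})$, which sends this sum to $S$.

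The diagram $X$ defines a lax symmetric monoidal functor $\hat X\colon\mathcal W^{\mathrm{op}}\to\mathrm{Cat}_1$, which sends this sum to $\prod_sX(Q_s)$. If $X$ takes values in groupoids, it is a commutative algebra in $\mathrm{Fun}(I,\mathrm{CMon})$, and $\hat X=\mathrm{Map}(-,X)$. In general, apply this to each $\mathrm{Fun}([m],X)^\simeq$, and use that the Rezk nerve is fully faithful and preserves products.

Let $\mathcal E$ be the symmetric monoidal Grothendieck construction of $\hat X$, regarded over $\mathrm{Span}(\mathrm{Fin})$ via $q$. Its objects are finite families $(Q_s,x_s)_{s\in S}$ with $x_s\in X(Q_s)$. A morphism to $(Q'_t,x'_t)_{t\in T}$ consists of

* a span $S\xleftarrow{f}U\xrightarrow{g}T$,
* monotone maps $\alpha_u\colon Q'_{g(u)}\to Q_{f(u)}$, and
* morphisms $\bigoplus_{g(u)=t}\alpha_u^*x_{f(u)}\to x'_t$ in $X(Q'_t)$.

Backward spans have cocartesian lifts, given by reindexing the family. These lifts are closed under $\otimes$.

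Let $\mathrm{Ar}^{\mathrm{fw}}$ be the full subcategory of the arrow category of $\mathrm{Span}(\mathrm{Fin})$ on the forward maps. It is symmetric monoidal. Form the pullback along the source functor, and project to the target:
$$\mathcal E\times_{\mathrm{Span}(\mathrm{Fin})}\mathrm{Ar}^{\mathrm{fw}}\longrightarrow\mathrm{Span}(\mathrm{Fin}).\tag{4}$$
This is the envelope for the backward–forward factorization system [BHS, §2]. It is a cocartesian fibration, and an edge is cocartesian exactly when its $\mathcal E$-component is a reindexing. Explicitly, to transport an object with structure map $S\to T$ along a span from $T$ to $T'$, factor the composite as a backward map followed by a forward map, and reindex along the backward map.

The functor (4) is symmetric monoidal, and its cocartesian edges are closed under $\otimes$. Its fibre over $T$ is $(HX)^T$, where $HX\subset\mathcal E$ is the subcategory of morphisms lying over forward maps. The description above shows that $HX$ is an ordinary category. So (4) classifies a product-preserving lax symmetric monoidal functor, which makes $HX$ a rig category.

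*Proof of (1).* The one-element families form a full subcategory $H_1=\int_IX$ of $HX$. It is reflective, with left adjoint
$$(Q_s,x_s)_s\mapsto\Big(\prod_sQ_s,\ \bigoplus_s\mathrm{pr}_s^*x_s\Big).$$
It is also $G$-invariant. So $\mathrm{Fun}^G(A,H_1)$ is reflective in $\mathrm{Fun}^G(A,HX)$, and the two have the same classifying space.

The functor $\mathrm{Fun}^G(A,H_1)\to\mathrm{Fun}(A_{hG},I)$ is a cocartesian fibration. Its restriction to the constant diagrams classifies $Q\mapsto\mathrm{Fun}^G(A,X(Q))$. By (b) and (a),
$$|\mathrm{Fun}^G(A,H_1)|\simeq\operatorname*{colim}_{Q\in I}|\mathrm{Fun}^G(A,X(Q))|\simeq\|X\|(A).$$

*Proof of (2).* Let $X=\mathrm{const}\,R$. Its extension to $I$ is constant. The adjunction $\operatorname{colim}\dashv\mathrm{const}$ identifies $\hat X$ with $R\circ q$ as a lax symmetric monoidal functor.

Let $\tilde R\to\mathrm{Span}(\mathrm{Fin})$ be the Grothendieck construction of $R$. We obtain symmetric monoidal functors
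$$\mathcal E\times_{\mathrm{Span}(\mathrm{Fin})}\mathrm{Ar}^{\mathrm{fw}}\to\tilde R\times_{\mathrm{Span}(\mathrm{Fin})}\mathrm{Ar}^{\mathrm{fw}}\to\tilde R.$$
For the second, identify the middle term with the $\infty$-category of cocartesian arrows of $\tilde R$ over forward maps, and take the target.

Both functors preserve cocartesian edges. So they define a natural rig map $HX\to R$, given by $(Q_s,x_s)_s\mapsto\bigoplus_sx_s$. On $H_1=I\times R$ it is the projection. Since $I$ has an initial object, the map is a weak equivalence. ∎

**Corollary 6.2.** *The functors $\mathrm{const}\colon\mathcal R\to s\mathcal R$ and $H$ become mutually inverse after inverting weak equivalences. Moreover, $NH\simeq\|-\|$ as functors to $\mathcal T$.*

*Proof.* Both functors preserve weak equivalences, and Proposition 6.1(2) handles one composite. For the other, let $X^{[n]}$ be the simplicial object $[m]\mapsto X([n]\times[m])$. There are maps, natural in $X$ and in $[n]$,
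$$X_n\leftarrow H(\mathrm{const}\,X_n)\to H(X^{[n]})\leftarrow HX.$$
The outer maps are weak equivalences for each $n$, by Proposition 6.1 and (c).

Put $Z(Q)=|\mathrm{Fun}^G(A,X(Q))|$. After realizing in $n$ and evaluating at $A$, the middle map becomes
$$\operatorname*{colim}_nZ([n])\to\operatorname*{colim}_{n,m}Z([n]\times[m]).$$
This is an equivalence by (c), with $n$ and $m$ interchanged. So $X$ and $\mathrm{const}\,HX$ are connected by a natural zigzag of weak equivalences. ∎

**Proposition 6.3.** *The functor $\|-\|\colon s\mathcal R\to\mathcal T$ is a localization.*

*Proof.* Let $\mathcal A\subset s\mathcal R$ be the full subcategory of objects that are levelwise of the form $P(Y)$, with $Y$ a $G$-groupoid. Using the bar resolution of the monad $P$, define $\Gamma\colon s\mathcal R\to\mathcal A$ by
$$(\Gamma X)_n=P^{n+1}\big(\mathrm{Fun}([n],X_n)^\simeq\big).$$
There are natural simplicial maps
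$$(\Gamma X)_n\to\mathrm{Fun}([n],X_n)^\simeq\to\mathrm{Fun}([n],X_n)\leftarrow X_n.$$
All three are weak equivalences, as we see by computing realizations of diagonals one variable at a time.

* For the first, the bar resolution splits on underlying $G$-groupoids.
* For the second, apply (c) to $Q\mapsto\mathrm{Fun}(Q,\mathrm{Fun}^G(A,X_k))^\simeq$ for each $k$.
* The third is a levelwise weak equivalence, since $[n]$ has an initial object.

For $X\in\mathcal A$ the last two maps are equivalences, so the zigzag stays in $\mathcal A$. It therefore suffices to show that $\mathcal A\to\mathcal T$ is a localization.

Apply Proposition 2.1, taking as cofibrations the maps that are levelwise of the form $R\to R\otimes P(Y)$ with $Y$ a $G$-groupoid. Lemma 1.1 gives condition (1) and the preservation of the initial object.

For condition (2), regard a map $\|X\|\to T$ as a map $NX\to\mathrm{const}\,T$ in $\mathrm{Fun}(\Delta^{\mathrm{op}},\mathcal T)$. Factor it as $NX\to X'\to\mathrm{const}\,T$ by the small object argument for the maps
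$$\partial\Delta^n\otimes NP(A)\to\Delta^n\otimes NP(A),\qquad n\ge0,\ A\in\mathbb G.$$
Here $\otimes$ denotes the levelwise copower. Levelwise, the first map adds a coproduct of objects $NP(A)$. By Lemma 1.1 and the full faithfulness of $N$ on rig groupoids, it comes from a cofibration in $\mathcal A$.

The lifting property of the second map says that each $X'(A)$ is a hypercovering of the space $T(A)$. Hence $\operatorname{colim}_nX'_n\simeq T$ by [HTT, Lemma 6.5.3.11]. ∎

**Proof of Theorem A.** We have $N=\|\mathrm{const}(-)\|$. By Corollary 6.2 and Proposition 6.3, the functor $N\colon\mathcal R\to\mathcal T$ is a localization; surjectivity on arrows follows from $NH\simeq\|-\|$. Composing with the localizations of Lemma 1.4 and applying Theorem 1.3 gives all the assertions. ∎
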